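\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\lap{\lessapprox}
\def\bZ{\mathbb Z}\def\bR{\mathbb R}\def\bC{\mathbb C}\def\bE{\mathbb E}
\def\cC{\mathcal C}\def\cH{\mathcal H}\def\cJ{\mathcal J}\def\cK{\mathcal K}
\def\cM{\mathcal M}\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\fd{\mathfrak d}\def\fe{\mathfrak e}\def\ff{\mathfrak f}
\def\fp{\mathfrak p}\def\fs{\mathfrak s}
\def\Nm{\mathrm N}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Prime hypotenuse and a leg in a short interval]{Triangles with prime hypotenuse\\ and a leg in a short interval}
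\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the integers in a short interval $(N,N+H]$ that are legs of right triangles with integer sides and prime hypotenuse. For some absolute $\delta>0$, their number has exact order $H(\log N)^{-\eta}(\log\log N)^{-1/2}$ whenever $N^{2/3-\delta}\le H\le N$, where $\eta$ is the Erd\H{o}s--Ford--Tenenbaum constant. The upper bound holds as soon as $H\ge N^{1/3}$. This is a short interval form of conjectures of Chow and Pomerance and of Sabuncu, and it holds for odd and even legs separately. We also count the legs shared by many triangles. The main new tool is a bilinear estimate for Gaussian integers near a hyperbola, proved by Weyl differencing with non-commuting operators.
\end{abstract}
\maketitle

\section{Introduction}

A right triangle with integer sides and prime hypotenuse has legs $x^2-y^2$ and $2xy$, where $x^2+y^2$ is prime. The odd legs form the sequence OEIS A281505. To treat both legs at once, fix $\iota\in\{1,1+i\}$ and put
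\[
r(n)=\#\{(a,b): a>b\ge1,\ ab=n,\ (a^2+b^2)/|\iota|^2\text{ is prime}\}.
\]
Then $r(n)$ is the number of these triangles with even leg $2n$ if $\iota=1$, and the number with odd leg $n$ if $\iota=1+i$. Let
\[
\cC(N)=\#\{n\le N: r(n)\ge1\},\qquad \eta=1-\frac{1+\log\log2}{\log2}\approx0.086.
\]
Chow and Pomerance \cite{CP} proved that
\[
\frac N{(\log N)^{\log4-1+o(1)}}\le\cC(N)\ll\frac N{(\log N)^\eta}(\log\log N)^{O(1)},
\]
and conjectured that the upper bound is the truth. For even legs, Sabuncu \cite{Sab} replaced its last factor by $(\log\log N)^{-1/2}$. He conjectured that this is sharp, and proved the analogue for almost prime hypotenuses. We determine the order of magnitude in every sufficiently long interval.

\begin{thm}\label{Upper}
For $N^{1/3}\le H\le N$, we have
\[
\cC(N+H)-\cC(N)\ll\frac H{(\log N)^\eta\sqrt{\log\log N}}.
\]
\end{thm}

\begin{thm}\label{Lower}
There is an absolute constant $\delta>0$ such that, for $N$ large and $N^{2/3-\delta}\le H\le N$, we have
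\[
\cC(N+H)-\cC(N)\gg\frac H{(\log N)^\eta\sqrt{\log\log N}}.
\]
\end{thm}

The case $H=N$ gives the two conjectures just mentioned. Theorem \ref{Lower} also shows that consecutive legs of size $N$ differ by $O(N^{2/3-\delta})$. For comparison, Harman, Kumchev and Lewis \cite{HKL} found a Gaussian prime within $O(|Z|^{0.53})$ of every large $Z\in\bC$, which gives $O(N^{0.765})$.

Both theorems are the case $m=1$ of the following result.

\begin{thm}\label{Multi}
Let $1\le m\le(\log N)^{1/3}$, and define $\alpha$ by $m=(\log N)^{\alpha\log2-1}$. For $N$ large and $N^{2/3-\delta}\le H\le N$, we have uniformly
\[
\#\{N<n\le N+H: r(n)\ge m\}\asymp\frac H{(\log N)^{1-\alpha+\alpha\log\alpha}\sqrt{\log\log N}}.
\]
The upper bound holds for $N^{1/3}\le H\le N$.
\end{thm}

The exponent $2/3$ is a natural barrier. We need Gaussian primes $a+bi$ within relative distance $1/T$ of the hyperbola $ab=N$, where $T=N/H$. Detecting this region takes about $T^2$ Hecke characters, with coefficients of size $T^{-1/2}$. Even if each character sum is bounded by the generalised Riemann hypothesis, the relative error is about $T^{3/2}N^{-1/2}$, which is small only for $H>N^{2/3}$. The same threshold arises from the $L^2$ bound for incidences between separated points and curves, as in \cite{IJL}. In \S\ref{BilinearSection} we improve that bound by a power, using the fact that both of our variables run over lattices.

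The outer argument is that of \cite{CP} and \cite{Sab}: we restrict the number of prime factors of $n$ and compare two moments of $r(n)$. Like Sabuncu, we use the method of Shiu \cite{Shiu} to avoid losing powers of $\log\log N$. What is missing in those papers is a lower bound for the restricted first moment. We obtain it from our bilinear estimate, Harman's sieve \cite{Har}, and known results on the zeros of Hecke $L$-functions.

The letter $p$ denotes a prime, $\omega(n)$ counts the distinct primes dividing $n$, and $P(n)$ is the largest of them, with $P(1)=1$. We write $\chi_4$ for the nonprincipal character modulo $4$, $\Nm$ for the norm of an ideal of $\bZ[i]$, and $e(x)=e^{2\pi ix}$. Fourier transforms are taken against $e(-x\cdot\xi)$, and we identify $\bC$ with $\bR^2$. Throughout, $N$ is large, $I=(N,N+H]$ and $L=\log\log N$. For $1.4\le\alpha\le1.95$ we put
\[
k=\alpha L,\qquad \lambda=\lambda(\alpha)=\frac{2^k}{\log N},\qquad
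\cM=\cM(\alpha)=\frac{H\alpha^{-k}(\log N)^{\alpha-1}}{\sqrt L}.
\]
Our estimates are uniform in $\alpha$. In Theorem \ref{Multi} we have $\lambda=m$ and $1.44<\alpha<1.93$, and the right-hand side is $\cM$.

\section{An upper bound}\label{UpperSection}

We begin with a sieve that keeps track of the number of prime factors. Let $\cQ$ be a set of primes in $(200,y]$, and let $\mu$ be a nonnegative measure on a finite set. For $p\in\cQ$, let $E_p,F_p$ be disjoint subsets, and let $g(p),h(p)\ge0$ satisfy $g(p)+h(p)\le10/p$. Extend $g,h$ multiplicatively, and $E,F$ by intersection. Given $X\ge0$, put
\[
G=\sum_{p\in\cQ}g(p),\quad F=\sum_{p\in\cQ}h(p),\quad
\cR=\sum_{de\le y^{s_0}}2^{\omega(d)}|\mu(E_d\cap F_e)-Xg(d)h(e)|.
\]
Here $s_0$ is a large absolute constant, and $de$ runs over products of distinct primes from $\cQ$. Call $p$ a \emph{mark} of a point if the point lies in $E_p$. Let $S_\le(x)$ and $S_\ge(x)$ be the measures of the sets of points that lie in no $F_p$ and have at most $x$ and at least $x$ marks, respectively.

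\begin{lemma}\label{sieve}
Suppose that $G$ is sufficiently large, and put $\cX=X\rho^{-x}e^{(\rho-1)G-F}/\sqrt G$.
\begin{enumerate}
\item[(i)] If $1/4\le\rho\le0.99$, then $S_\le(x)\ll\cX+\cR$.
\item[(ii)] If moreover $|x-\rho G|\le\sqrt G$, then $\cX\ll S_\le(x)+\cR$.
\item[(iii)] If $1.1\le\rho\le2$, and for every $u\ge1$ each point has at most $Cu$ marks exceeding $y^{1/u}$, then $S_\ge(x)\ll_C\cX+\cR$.
\end{enumerate}
The constants in \textup{(i)} and \textup{(ii)} are absolute.
\end{lemma}

\begin{proof}
Let $d\le y^{s_0/2}$ and $P(d)\le y'\le y$. Consider the points that lie in no $F_p$ with $p\le y'$, and whose marks up to $y'$ have product $d$. We sift $E_d$ by the sets $E_p\cup F_p$ with $p\nmid d$. By the fundamental lemma \cite[Theorem 6.9]{FI}, these points have measure
\begin{equation}\label{FL}
\vartheta Xg^*(d)\prod_{p\in\cQ,\ p\le y'}(1-g(p)-h(p))+O(\cR_d),
\end{equation}
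where $1/2\le\vartheta\le2$ and $g^*(p)=g(p)/(1-g(p)-h(p))$. The $\cR_d$ may be taken independent of $y'$, with $\sum_d\cR_d\le\cR$. The product is $\asymp e^{-G-F}$ if $y'=y$, and is $O(u^{10}e^{-G-F})$ if $y'>y^{1/(u+1)}$ with $u\ge1$.

For the upper bounds, list the marks of a point in increasing order, and let $d$ be the longest initial product not exceeding $y^2$. If $d\le y$, then $d$ contains all the marks, and we take $y'=y$. Otherwise we take $y'=P(d)$, and define the integer $u\ge1$ by $y^{1/(u+1)}<P(d)\le y^{1/u}$. For fixed $B\ge1$, Rankin's trick gives
\[
\sum_{\substack{d>y,\ \omega(d)=l\\ P(d)\le y^{1/u}}}g^*(d)
\le\frac{e^{-Bu}}{l!}\Bigl(\sum_{p\le y^{1/u}}g^*(p)p^{Bu/\log y}\Bigr)^l
\le e^{-Bu}\frac{(G+O_B(1))^l}{l!}.
\]
Since $t^l/l!\ll e^t/\sqrt t$, this is $\ll_B e^{-Bu}\rho^{-l}e^{\rho G}/\sqrt G$. The same bound, without $e^{-Bu}$, holds for the sum over $d\le y$. Summing over $l\le x$ and over $u$ proves (i). For (iii) we sum over $l\ge x-C(u+1)$ instead, and take $B=C+1$.

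For (ii), let $l=\lfloor x\rfloor\le G$, and choose $l$ primes independently, with probabilities $g(p)/G$. Two of them coincide with probability at most $\frac12\sum g(p)^2\le1/4$. The logarithm of their product has mean $O(\log y)$, so the product exceeds $y^{s_0/2}$ with probability at most $1/4$. By Stirling's formula,
\[
\sum_{d\le y^{s_0/2},\ \omega(d)=l}g^*(d)\ge\frac{G^l}{2\,l!}\gg\frac{\rho^{-x}e^{\rho G}}{\sqrt G}.
\]
It remains to sum \eqref{FL} over these $d$, with $y'=y$.
\end{proof}

\begin{lemma}\label{lattice}
Let $1\le Y\le\sqrt x$ and $0<h\le x$. The number of pairs $(a,b)$ in a given class of $(\bZ/q\bZ)^2$ with $Y<b\le\sqrt{2x}$ and $x<ab\le x+h$ is
\[
q^{-2}h\log(\sqrt{2x}/Y)+O(x^{27/82}+h/Y).
\]
\end{lemma}

\begin{proof}
Let the class be $(c,c')$, with $0\le c,c'<q$. Counting $a$ for each $b$ gives $(h/q)\sum1/b$, which is the main term up to $O(h/Y)$. It also gives two sums of the shape
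\[
\sum_{l\ll\sqrt x/q}\Bigl(\Bigl\{\frac{x'/q^2}{l+c'/q}-\frac cq\Bigr\}-\frac12\Bigr),\qquad x'\in\{x,x+h\},
\]
where $l$ runs over an interval. By the exponent pair $(11/30,16/30)$ and \cite[Lemma 4.3]{GK}, a dyadic range $l\asymp A$ contributes $O((x/q^2)^{11/41}A^{5/41}+A^2q^2/x)$. Bounded $l$ are treated trivially, and the total is $O(x^{27/82})$.
\end{proof}

\begin{lemma}\label{uppermoments}
For $N^{1/3}\le H\le N$, we have
\[
\#\{n\in I:\omega(n)>k\}\ll\cM,\qquad\sum_{n\in I,\ \omega(n)\le k}r(n)\ll\lambda\cM.
\]
\end{lemma}

\begin{proof}
Define $y$ by $y^{s_0}=N^{0.0001}$, and let $\cQ$ consist of the primes in $(200,y]$. Below, each set $E_d\cap F_e$ is a union of at most $(de)^2$ residue classes. So $\cR$ is $O(N^{0.0004})$ times the largest error for one class, and this is negligible in every case.

For the first bound, use Lemma \ref{sieve}(iii) on $I$, with $E_p=\{n:p\mid n\}$, $F_p=\emptyset$, $\rho=\alpha$ and $x=k-O(1)$.

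For the second, take $\rho=\alpha/2$. For the pairs $(a,b)$ with $b>N^{1/10}$ we use Lemma \ref{lattice}, with
\begin{equation}\label{events}
E_p:\ p\text{ divides exactly one of }a,b,\qquad F_p:\ p\mid a^2+b^2.
\end{equation}
Here $g(p)=2/p+O(p^{-2})$, $h(p)=(1+\chi_4(p))/p+O(p^{-2})$ and $X\ll H\log N$. By Lemma \ref{sieve}(i), these pairs contribute
\[
\ll H\rho^{-k}(\log N)^{2\rho-2}/\sqrt L=\lambda\cM.
\]
If $b\le N^{1/10}$, we fix $b$, remove its prime factors from $\cQ$, and sift $a$ in an interval of length $H/b$. There are at most $k-\omega(b)$ marks. Writing $\fs(n)=\prod_{p\mid n}(1+6/p)$, we obtain a contribution
\[
\ll\frac{H\rho^{-k}(\log N)^{\rho-2}}{\sqrt L}\sum_{b\le N}\frac{\rho^{\omega(b)}\fs(b)}b\ll\lambda\cM.\qedhere
\]
\end{proof}

Thus $r(n)\ge m$ for at most $O(\cM+\lambda\cM/m)$ integers $n\in I$. Taking $\lambda=m$ proves Theorem \ref{Upper} and the upper bound in Theorem \ref{Multi}.

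\section{A bilinear estimate}\label{BilinearSection}

Fix smooth functions $\phi,\psi:\bR\to[0,1]$, not identically zero, supported in $(1,2)$ and $(0,1/2)$ respectively. Let $V\ge2$ and $T\ge1$. For $Z=a+bi$ with $a,b>0$, put
\[
W_T(Z)=W_{T,V}(Z)=\frac T{ab}\,\phi\Bigl(\frac a{bV}\Bigr)\psi\Bigl(T\log\frac{ab}N\Bigr),
\]
and let $W_T$ vanish elsewhere. On its support, $N<ab\le N+N/T$ and $NV\le|Z|^2\le5NV$. In the coordinates $\log ab$ and $\log(a/b)$ one sees that $\int_\bC W_T=c_0$, an absolute positive constant.

Fix $0<\eps<1/100$, and then $\delta>0$ sufficiently small in terms of $\eps$. Later $V$ will be at most a very small power of $N$, so we can afford to lose powers of $V$. We write $A\lap B$ if $|A|\le CV^CB$, where $C$ depends only on fixed parameters. A family of smooth functions is \emph{tame} if the functions and their derivatives of each fixed order are $\lap1$.

\begin{lemma}\label{TypeI}
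For $c,d\in\bZ[i]$ with $d\ne0$, we have
\[
\sum_{Z\equiv c\bmod d}W_T(Z)-\frac{c_0}{|d|^2}\lap\frac{T^{3/2}}N.
\]
\end{lemma}

\begin{proof}
Integrate first along the hyperbolas $ab=\text{constant}$. They are curved, so van der Corput's lemma gives $\widehat W_T(\xi)\lap(\sqrt N|\xi|)^{-1/2}$. The same argument applies to the Laplacian of $W_T$, with an extra factor $T^2/N$. Put $R=\sqrt N/|d|$. By Poisson summation and comparison with an integral, the error is
\[
\lap|d|^{-2}\sum_{0\ne h\in\bZ[i]}(R|h|)^{-1/2}(1+R|h|/T)^{-2}\ll|d|^{-2}R^{-2}T^{3/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{TypeII}
Let $V\le N^\delta$, $T\le N^{1/3+\delta}$ and $T_0=\min(T,N^\delta)$. If $|A_z|,|B_w|\le1$, then
\[
\sum_{N^{1/3+\eps}\le|z|^2\le N^{2/3-\eps}}\ \sum_wA_zB_w\,(W_T-W_{T_0})(zw)\lap N^{-\delta/3},
\]
where $z$ and $w$ run over $\bZ[i]$.
\end{prop}

We first reduce this to Lemma \ref{gain} below. We may suppose that $T_0=N^\delta$. After a dyadic dissection, and an exchange of the variables if necessary, we have $|z|\asymp R_1$ and $|w|\asymp R_2$, where
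\[
R_1R_2=\sqrt{NV},\qquad N^{1/6}\le R_1\le R_2\le N^{1/3-\eps/3}.
\]
Write $z=R_1e^s$ with $0\le\im s<2\pi$, and $w=R_2e^{-t}$ in all possible ways with $|\im t|\le2\pi$. Let $\mu_1$ have mass $A_z|z|^{-2}$ at $s$, and let $\mu_2$ have mass $\overline{B_w}|w|^{-2}$ at $t$. The atoms of $\mu_l$ lie in a fixed disc, are separated by $\gg1/R_l$, and have mass $O(R_l^{-2})$. Hence the large sieve gives
\begin{equation}\label{LS}
\int_{|\xi|\le2\Xi}|\widehat\mu_l(\xi)|^2\,d\xi\ll1+\Xi^2/R_l^2.
\end{equation}

For $0<\theta<\pi/2$, put
\[
\gamma_1(\theta)=\frac12\log\frac2{V\sin2\theta},\qquad\gamma(\theta)=\gamma_1(\theta)+i\theta,\qquad
\phi_1(\theta)=\frac{2\phi(V^{-1}\cot\theta)}{\sin2\theta}.
\]
Let $\cK_T(x+i\theta)=\phi_1(\theta)T\psi(2T(x-\gamma_1(\theta)))$ for these $\theta$, and let $\cK_T=0$ otherwise. Then $|zw|^2W_T(zw)=\cK_T(s-t)$ for one choice of $t$, and the other choices give zero. By Fourier inversion, our sum is
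\begin{equation}\label{Fourier}
\frac12\int_{\bR^2}\Bigl(\widehat\psi\Bigl(\frac{-\xi_1}{2T}\Bigr)-\widehat\psi\Bigl(\frac{-\xi_1}{2T_0}\Bigr)\Bigr)\cJ(\xi)\,\widehat\mu_1(\xi)\overline{\widehat\mu_2(\xi)}\,d\xi,
\end{equation}
where $\cJ(\xi)=\int\phi_1(\theta)e(\xi\cdot\gamma(\theta))\,d\theta$.

The phase in $\cJ$ has derivative $\xi_2-\xi_1\cot2\theta$ and second derivative $2\xi_1/\sin^22\theta$. On the support of $\phi_1$ we have $3V/8\le\cot2\theta\le V$. So $\cJ(\xi)\lap(1+|\xi|)^{-1/2}$, and $\cJ$ decays rapidly outside the cone $V/4\le\xi_2/\xi_1\le4V$. Inside the cone we use the decay of $\widehat\psi$, and find that $|\xi|>N^{1/3+2\delta}$ contributes negligibly.

Split the rest smoothly into a piece with $|\xi|\le2$, for which we put $\Xi=1$, and dyadic pieces $\Xi/2\le|\xi|\le2\Xi$. By \eqref{LS}, each piece is
\[
\lap\min\Bigl(1,\frac\Xi{T_0}\Bigr)\Xi^{-1/2}\Bigl(1+\frac\Xi{R_1}\Bigr)\Bigl(1+\frac\Xi{R_2}\Bigr)
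\ll T_0^{-1/2}+\frac{\Xi^{1/2}}{N^{1/6}}+\frac{\Xi^{3/2}}{N^{1/2}}.
\]
This is $O(N^{-\delta/2})$ if $\Xi\le N^{1/3-\delta}$.

For the remaining $\Xi$ we have $R_2\le\Xi^{1-\eps/2}$. When $\xi_2/\xi_1>0$, define $\theta_\xi\in(0,\pi/4)$ by $\cot2\theta_\xi=\xi_2/\xi_1$, and put $\Phi(\xi)=\xi\cdot\gamma(\theta_\xi)$. This is homogeneous of degree one, and $\nabla\Phi(\xi)=\gamma(\theta_\xi)$. As complex numbers,
\begin{equation}\label{root}
\exp(\nabla\Phi(\xi))=(2/V)^{1/2}(\xi_2/\xi_1+i)^{1/2}.
\end{equation}
For $1\le l\le4$, let
\[
\Gamma_l=\{\xi:2^{-l}\le|\xi|\le2^l,\ 4^{-l}V\le\xi_2/\xi_1\le4^lV\}.
\]
On these sets \eqref{root} has modulus $\asymp1$. By stationary phase, the factor multiplying $\widehat\mu_1\overline{\widehat\mu_2}$ in our piece of \eqref{Fourier} is $\Xi^{-1/2}e(\Phi(\xi))\chi_0(\xi/\Xi)$, with an error $\lap\Xi^{-3/2}$. Here $\chi_0$ is tame and supported in $\Gamma_1$. The error is negligible by \eqref{LS}. By the next lemma, the main term contributes $\lap\Xi^{3/2-c}N^{-1/2}\ll N^{3\delta-c/4}$, and this proves Proposition \ref{TypeII} for small $\delta$.

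\begin{lemma}\label{gain}
There is $c=c(\eps)>0$ such that, if $R_1\le R_2\le\Xi^{1-\eps/2}$, then
\[
\int e(\Phi(\xi))\chi_0(\xi/\Xi)\,\widehat\mu_1(\xi)\overline{\widehat\mu_2(\xi)}\,d\xi\lap\frac{\Xi^{2-c}}{R_1R_2}.
\]
\end{lemma}

With $c=0$ this follows from \eqref{LS}. To gain a power, we write the integral as an inner product. Since $z$ and $w$ lie in lattices, each of the two vectors is almost fixed by a group of unitary operators. Differencing leads to an iterated commutator of these groups, and that commutator oscillates because \eqref{root} is not a polynomial.

We need two standard facts from the semiclassical calculus. For $\sigma$ on $\bR^2\times\bR^2$, bounded with all its derivatives, put
\[
\Op(\sigma)f(t)=\int\sigma(t,\xi/\Xi)\widehat f(\xi)e(t\cdot\xi)\,d\xi.
\]
Then, uniformly for $\Xi\ge1$, we have the composition formula and the Calder\'on--Vaillancourt bound \cite[Chapter 4]{Zw}:
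\begin{gather}
\Op(\sigma_1)\Op(\sigma_2)=\Op\Bigl(\sigma_1\sigma_2+\frac{\nabla_\xi\sigma_1\cdot\nabla_t\sigma_2}{2\pi i\Xi}+\frac{\sigma_3}{\Xi^2}\Bigr),\label{comp}\\
\|\Op(\sigma)\|_{L^2\to L^2}\ll\sup|\sigma|+\Xi^{-1/2}\|\sigma\|_{C^{l_0}}.\label{CV}
\end{gather}
Here $l_0$ is absolute, and for each $l$ there is $l'$ with $\|\sigma_3\|_{C^l}\ll_l\|\sigma_1\|_{C^{l'}}\|\sigma_2\|_{C^{l'}}$.

\begin{proof}[Proof of Lemma \ref{gain}]
Put $K=\Xi/R_2\ge\Xi^{\eps/2}$. Fix a sufficiently large integer $j\ge4/\eps$, so that $K^j\ge R_1^2$. Let $\Delta=K^{1/(4j+4)}$, and let $J$ be the largest integer with $R_1K^{-j}J^{j+1}\le\Delta$. Then $(J/K)^{j+1}\le K^{-1/2}$ and $(J+1)^{j+1}>K^{j/2}$, so
\begin{equation}\label{params}
R_1K^{-j}J^{j+1}\asymp\Delta,\qquad J/K\le\Delta^{-2},\qquad J\gg\Delta^2.
\end{equation}

\emph{Step 1: almost invariant vectors.} For $l=1,2$, choose a tame $\chi_l(\xi)$ with values in $[0,1]$, equal to $1$ on $\Gamma_l$ and supported in $\Gamma_{l+1}$. Choose a tame real function $\Phi_1$ equal to $\Phi$ on $\Gamma_4$. Let $U$ be the unitary operator on $L^2(\bR^2)$ that multiplies the Fourier transform by $e(\Xi\Phi_1(\xi/\Xi))$, and put
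\[
f_1=(R_1/\Xi)\,U\Op(\chi_0)\mu_1,\qquad f_2=(R_2/\Xi)\Op(\chi_1)\mu_2.
\]
Our task is to show that $\langle f_1,f_2\rangle\lap\Xi^{-c}$.

Let $\nu_1(t)$ be a fixed smooth cutoff, equal to $1$ within distance $1$ of the atoms. Let $\nu_0(t)$ be another, equal to $1$ near the support of $\nu_1$ and near all its translates by $\nabla\Phi(\Gamma_4)$. For $h\in\bC$, put
\[
x_h(t)=\nu_0(t)\re(he^t),\qquad y_h(t)=\nu_0(t)\re(he^{-t}).
\]
Regarding these as multiplication operators, define the skew-adjoint operators
\[
X(h)=2\pi iR_1Ux_hU^{-1},\qquad Y(h)=2\pi iR_2y_h.
\]

The function $f_2$ is a sum of $O(R_2^2)$ bumps, one for each atom $t_0$, bounded by $\lap(\Xi/R_2)(1+\Xi|t-t_0|)^{-10}$. Their centres are separated by $\gg1/\Xi$. If $h\in\bZ[i]$, then $R_2y_h(t_0)=\re(hw)$ is an integer, so $e(R_2y_h(t))-1\ll|h|R_2|t-t_0|$. The same reasoning applies to $U^{-1}f_1$. Therefore
\begin{equation}\label{inv}
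\|f_1\|,\|f_2\|\lap1,\qquad\|e^{X(h)}f_1-f_1\|+\|e^{Y(h)}f_2-f_2\|\lap|h|/K\quad(h\in\bZ[i]),
\end{equation}
and also $\|(1-\nu_1)f_2\|\lap1/\Xi$.

\emph{Step 2: differencing.} Let $\cH=\{h\in\bZ[i]:1\le\re h,\im h\le J\}$. Let $h_0,\dots,h_j$ be independent random variables, each the difference of two independent uniform elements of $\cH$. Put $X_0=X(h_0)$ and $X_l=Y(h_l)$ for $l\ge1$, and define unitary operators
\[
P_0=e^{X_0},\qquad P_l=e^{-X_l}P_{l-1}^{-1}e^{X_l}P_{l-1}\quad(1\le l\le j).
\]
For any fixed $f$ with $\|f\|\lap1$, and $l\ge1$, \eqref{inv} and Cauchy--Schwarz give
\[
|\langle f,f_2\rangle|^2\lap\|\bE_{h\in\cH}\,e^{Y(h)}f\|^2+J/K=\bE_{h_l}\langle e^{X_l}f,f\rangle+J/K.
\]
Take $f=P_{l-1}f_2$. Then $\langle e^{X_l}f,f\rangle=\langle P_lf_2,e^{-X_l}f_2\rangle$, so by \eqref{inv} and averaging,
\[
|\bE\langle P_{l-1}f_2,f_2\rangle|^2\lap|\bE\langle P_lf_2,f_2\rangle|+J/K.
\]
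In the same way, the almost invariance of $f_1$ gives $|\langle f_1,f_2\rangle|^2\lap|\bE\langle P_0f_2,f_2\rangle|+J/K$. Hence
\begin{equation}\label{Weyl}
|\langle f_1,f_2\rangle|^{2^{j+1}}\lap|\bE\langle P_jf_2,f_2\rangle|+\Delta^{-2}.
\end{equation}

\emph{Step 3: the commutator.} By Fourier inversion, $Ux_hU^{-1}$ has symbol
\[
\int\widehat x_h(v)\,e\bigl(t\cdot v+\Xi\Phi_1(\xi+v/\Xi)-\Xi\Phi_1(\xi)\bigr)\,dv.
\]
By Taylor's theorem, this is $x_h(t+\nabla\Phi_1(\xi))$ plus $|h|/\Xi$ times a tame function. So $X_0/(JR_1)$ and the $X_l/(JR_2)$ have tame symbols, and by \eqref{comp} each commutation gains a factor $1/\Xi$. A nested commutator of the $X_l$ vanishes unless it involves $X_0$. As $R_1\le R_2$, every nested commutator with $j+2$ entries therefore has norm
\begin{equation}\label{long}
\lap JR_1(J/K)^{j+1}\le\Delta^{-1}.
\end{equation}

Let $D=[X_j,[X_{j-1},\dots,[X_1,X_0]\dots]]$, which is skew-adjoint. We claim that
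\begin{equation}\label{BCH}
\|P_j-e^D\|\lap\Delta^{-1}.
\end{equation}
We argue as in the theory of product formulae \cite{CSTWZ}. Let $P(\tau)$ be $P_j$ with each $X_l$ replaced by $\tau X_l$. It is a product $e^{\tau Y_1}\cdots e^{\tau Y_n}$, where $n=O_j(1)$ and each $Y_l$ is one of $\pm X_0,\dots,\pm X_j$. Thus $P'(\tau)P(\tau)^{-1}$ is the sum of the conjugates of $Y_l$ by $e^{\tau Y_1}\cdots e^{\tau Y_{l-1}}$. Expand these conjugations by Taylor's theorem, from the innermost outwards, to total degree $j$ in $\tau$, leaving each remainder unexpanded. Conjugation by a unitary operator preserves norms. So by \eqref{long} we obtain, for $0\le\tau\le1$, a polynomial of degree at most $j$ and an error $\lap\tau^{j+1}/\Delta$.

On the other hand, induction on $j$ shows that $P(\tau)$ has a power series beginning $1+\tau^{j+1}D$. The polynomial must therefore be $(j+1)\tau^jD$. It follows that $\exp(-\tau^{j+1}D)P(\tau)$ has derivative $\lap1/\Delta$ on $[0,1]$, which proves \eqref{BCH}.

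By \eqref{comp}, we have $\|D-2\pi i\Op(\sigma)\|\lap\Delta/\Xi$, where
\[
\sigma=(-1)^jR_1K^{-j}\Lambda,\qquad
\Lambda=\Bigl(\prod_{l=1}^j\nabla y_{h_l}(t)\cdot\nabla_\xi\Bigr)x_{h_0}(t+\nabla\Phi_1(\xi)).
\]
The symbol $\sigma$ is real, and $\sigma/\Delta$ is tame. By \eqref{comp} and \eqref{CV}, the derivative of $e^{-\tau D}\Op(e(\tau\sigma))$ on $[0,1]$ has norm $\lap\Delta^{O(1)}/\Xi$, with an absolute exponent. As $j$ is large, every such power of $\Delta$ is at most $\Xi^{1/4}$. Hence
\[
\|P_j-\Op(e(\sigma))\|\lap\Delta^{-1}.
\]
Now $f_2=\Op(\chi_2)f_2$ and $\nu_1\Op(e(\sigma))\Op(\chi_2)=\Op(\nu_1\chi_2e(\sigma))$. Averaging and using \eqref{CV}, we find that
\begin{equation}\label{sup}
\bE\langle P_jf_2,f_2\rangle\lap\sup_{\nu_1(t)\ne0,\ \xi\in\Gamma_3}|\bE\,e(\sigma(t,\xi))|+\Delta^{-1}.
\end{equation}

\emph{Step 4: oscillation.} Fix $t,\xi$ as in \eqref{sup}. Then $\Lambda$ is a real multilinear form in $h_0,\dots,h_j\in\bR^2$. There is $h\in\bC$ with $|h|\asymp1$ and $\nabla y_h(t)=(0,1)$. By \eqref{root},
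\[
\Lambda(h_0,h,\dots,h)=j!\binom{1/2}j\re\frac{h_0e^t\exp(\nabla\Phi(\xi))}{(\xi_2+i\xi_1)^j}.
\]
This is $\gg1$ for a suitable unit vector $h_0$. So there are $e_0,\dots,e_j\in\{1,i\}$ with $|\Lambda(e_0,\dots,e_j)|\gg1$.

Put $\zeta=\Delta^{-1/(2j)}\gg1/J$. A linear form in $h_l$ with a coefficient of modulus at least $B$ has modulus at most $\zeta JB$ with probability $O(\zeta)$. We replace $e_1,\dots,e_j$ by $h_1,\dots,h_j$, one at a time, and see that $|\Lambda(e_0,h_1,\dots,h_j)|\gg(\zeta J)^j$ outside an event of probability $O(\zeta)$. When this holds, \eqref{params} shows that the coefficient $\beta$ of the $e_0$-coordinate of $h_0$ in $\sigma$ satisfies
\[
J|\beta|\gg\Delta^{1/2},\qquad\beta\lap\Delta/J\ll1/\Delta.
\]
We may suppose that $|\beta|\le1/2$, since otherwise $\Delta\lap1$ and the lemma follows from \eqref{inv}. Summing a geometric series, we then have $\bE_{h_0}e(\sigma)\ll(J|\beta|)^{-2}\ll1/\Delta$. Thus $\bE\,e(\sigma)\ll\zeta$. The lemma now follows from \eqref{Weyl} and \eqref{sup}.
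\end{proof}

\section{A lower bound}\label{LowerSection}

We fix small positive constants $\eps$, $\delta$ and $\kappa$, in this order, each sufficiently small in terms of the earlier ones. In particular $\delta\le10^{-4}$. Put
\[
M_0=N^{1/3-4\eps},\qquad M=N^{1/3+2\eps}.
\]
Let $\mathbf p$ be the indicator function of those $Z\in\iota\bZ[i]$ for which $Z/\iota$ is a Gaussian prime. Let $\mathbf b$ be the indicator function of those for which the least norm of a prime factor of $Z/\iota$ lies in $(M_0,M]$. We shall first work with $\mathbf f=\mathbf p+\mathbf b$, and then show that $\mathbf b$ contributes little.

We use two results on the Hecke characters $\chi(Z)(Z/|Z|)^l$ of $\mathbb Q(i)$, where $\chi$ is primitive modulo $\ff$.
\begin{enumerate}
\item[(A)] There is an absolute $c_2\ge1$ such that the $L$-functions with $\Nm\ff,|l|\le Q$ have altogether $O(Q^{c_2(1-\sigma)})$ zeros $\beta+i\gamma$ with $\beta\ge\sigma$ and $|\gamma|\le Q$, for $0\le\sigma\le1$. This analogue of Gallagher's density theorem is stated in \cite[\S2]{Mer}; see also \cite{TZ}.
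\item[(B)] If $N$ is large, $\Nm\ff\le(\log N)^{42}$ and $|l|,|\gamma|\le N$, then every zero has $\beta\le1-(\log N)^{-3/4}$. This follows from Coleman's zero-free region \cite[Theorem 2]{Col}, together with the Siegel-type bound \cite{Fog} for an exceptional zero.
\end{enumerate}

\begin{lemma}\label{BV}
Let $2\le V\le N^\kappa$ and $1\le T\le N^{1/3+\delta}$, and put $g(p)=2/(p-\chi_4(p))$. There is $X_V$ such that
\[
\sum_{d\le N^\kappa}2^{\omega(d)}\Bigl|\sum_{d\mid ab}\mathbf f(Z)W_{T,V}(Z)-g(d)X_V\Bigr|\ll(\log N)^{-10},
\]
where $Z=a+bi$, and $d$ runs over products of distinct primes exceeding $200$. Moreover $X_V\gg1/\log N$, with a constant independent of $\eps,\delta,\kappa$.
\end{lemma}

\begin{proof}
We first replace $T$ by $T_0=\min(T,N^\delta)$. Order the prime ideals by norm, breaking ties arbitrarily. On the support of our weights we have $M<|Z/\iota|^2<M^3$. So for $\iota\mid Z$,
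\[
\mathbf f(Z)=\sum_{\substack{\fd\mid Z/\iota\\ \fp\mid\fd\,\Rightarrow\,\Nm\fp\le M_0}}\mu(\fd)
-\sum_{\substack{\fp_1\fp_2=(Z/\iota)\\ \fp_1\le\fp_2,\ \Nm\fp_1>M}}1,
\]
where $\mu$ is here the M\"obius function. The conditions $\iota\fd\mid Z$ and $d\mid ab$ define at most $d^2$ classes modulo $\iota d\fd$. We apply Lemma \ref{TypeI} to the terms with $\Nm\fd\le M$. The main terms for $T$ and $T_0$ agree, and the errors total $\lap d^2MT^{3/2}/N\le d^2N^{-1/10}$.

If $\Nm\fd>M$, write $\fd=\fd_1\fd_2$, where $\fd_1$ is the shortest initial product of its primes with norm exceeding $M$. Then $M<\Nm\fd_1\le MM_0=N^{2/3-2\eps}$. The only condition linking $\fd_1$ and $\fd_2$ is that the last prime of $\fd_1$ precedes the primes of $\fd_2$. This is an inequality between two positions in our ordering. A Dirichlet kernel separates it at the cost of a factor $O(\log N)$, and the same goes for $\fp_1\le\fp_2$. Let $z$ generate $\fd_1$ or $\fp_1$, put $w=Z/z$, and split $z,w$ into classes modulo $d$. The coefficients are bounded by a divisor function, so Proposition \ref{TypeII} applies. Altogether,
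\[
\sum_{d\mid ab}\mathbf f(Z)(W_T-W_{T_0})(Z)\lap d^4N^{-\delta/4}.
\]
As $\kappa$ is small, we may suppose from now on that $T\le N^\delta$.

Put $S(\chi)=\sum\mathbf f(Z)W_T(Z)\chi(Z)$ and $X_V=S(1)$. Every $Z$ counted is coprime to $d$. On $(\bZ[i]/d)^\times$, the indicator of $d\mid ab$ has mean $g(d)$, so all its Fourier coefficients are at most $g(d)$ in modulus. A character of conductor $\ff$ occurs only if $d$ is a multiple of the least positive integer in $\ff$, which is at least $(\Nm\ff)^{1/2}$. The sum to be estimated is therefore
\begin{equation}\label{chars}
\ll(\log N)^4\sum_{1<\Nm\ff\le N^{2\kappa}}(\Nm\ff)^{-1/3}\sum_{\chi\text{ primitive mod }\ff}|S(\chi)|.
\end{equation}

Those $Z$ with two prime factors of equal norm contribute $O(TV/M_0)$ to $S(\chi)$. Write the others as $Z=\iota\nu\varpi$, where $\varpi$ is the prime factor of largest norm, and $\nu$ is a fixed generator of its ideal. Either $\nu=1$, or $\nu$ has one or two prime factors, each of norm exceeding $M_0$. Thus $\sum|\nu|^{-2}\ll1$. Given $\nu$, the only condition on the prime $\varpi$ is a lower bound for its norm, and this norm exceeds $N^{1/4}$.

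Expand $W_T(\iota\nu\varpi)=\sum_lw_l(|\varpi|^2)(\varpi/|\varpi|)^l$. The terms with $|l|>N^{2\delta}$ are negligible. We have $\int|w_l(x)|\,dx\ll|\nu|^{-2}$, and $w_l$ has total variation $O(T/N)$ and is supported on $x\ll NV|\nu|^{-2}$. The sum over the associates of $\varpi$ vanishes unless $\chi(\varpi)(\varpi/|\varpi|)^l$ is trivial on units, and so is a Hecke character. Put $c_1=1/(8c_2)$ and $Q=N^{c_1}$, and suppose that $\delta\le c_1/10$. We apply the explicit formula truncated at height $Q$, whose error is $O(x(\log N)^2/Q)$ (see \cite[Chapter 5]{IK}). By partial summation, for $\chi\ne1$,
\[
S(\chi)\ll\sum_{|l|\le Q}\ \sum_{|\gamma|\le Q}N^{(\beta-1)/4}+N^{-c_1/2},
\]
where the inner sum is over the nontrivial zeros attached to $(\chi,l)$.

By (A), the sum of $N^{(\beta-1)/4}$ over all our characters and all zeros with $\beta\le1-\tau$ is $O(N^{-\tau/8})$, for any $\tau\ge0$. Taking $\tau=0$, we see that the conductors with $\Nm\ff>(\log N)^{42}$ contribute $O((\log N)^{-10})$ to \eqref{chars}. For the other conductors, (B) allows $\tau=(\log N)^{-3/4}$, which is more than enough.

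Finally, the same calculation with $\chi=1$ and $\nu=1$ has a main term from the pole. It gives
\[
X_V\ge\sum\mathbf p(Z)W_T(Z)=\frac4\pi\int_\bC\frac{W_T(\iota Z)}{\log|Z|^2}\,dZ+O((\log N)^{-10})\gg\frac1{\log N}.\qedhere
\]
\end{proof}

From now on, $N^{2/3-\delta}\le H\le N$. Let $r^*(n)$ be the number of pairs counted by $r(n)$ that have $a/b\le2N^\kappa$.

\begin{lemma}\label{first}
We have
\[
\sum_{n\in I,\ \omega(n)\le k}r^*(n)\gg\lambda\cM.
\]
\end{lemma}

\begin{proof}
Take $T=N/H$, and let $W$ be the sum of $W_{T,V}$ over $V=2,4,8,\dots$ up to $N^\kappa$. There are $\cV\asymp\kappa\log N$ terms, and their supports are disjoint. So $0\le W\le1/H$, and on the support of $W$ we have $ab\in I$ and $1<a/b\le2N^\kappa$.

Let $y^{s_0}=N^\kappa$, let $\cQ$ consist of the primes in $(200,y]$, and take $\rho=\alpha/2$. Put $x=k-C$, where $C=C(\kappa)$ bounds the number of primes outside $\cQ$ that can divide an element of $I$. Write
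\[
\Theta=\frac\cV{\log N}\cdot\frac{\rho^{-x}(\log y)^{2\rho-2}}{\sqrt L},
\]
and let $\sum'$ run over those $Z$ for which $ab$ has at most $x$ prime factors in $\cQ$.

Apply Lemma \ref{sieve}(ii) to the measure $\mathbf fW$, with $E_p$ given by $p\mid ab$, $F_p=\emptyset$ and $X=\sum_VX_V$. Here $G=2\log\log y+O(1)$, so $x-\rho G=O_\kappa(1)$. Also $\cR\ll(\log N)^{-9}$, by Lemma \ref{BV}. Thus
\begin{equation}\label{flower}
{\sum}'\,\mathbf f(Z)W(Z)\gg\Theta.
\end{equation}

Next, let $\lambda^+_\fe$ be upper bound sieve weights of level $N^{1/50}$ for the ideals whose norm is a prime in $(y,N^{1/200}]$. We may take $|\lambda^+_\fe|\le1$ and $\sum\lambda^+_\fe/\Nm\fe\ll\log y/\log N$. The function
\[
\mathbf b^+(Z)=\sum_{\fp\mid Z,\ M_0<\Nm\fp\le M}\ \sum_{\fe\mid Z}\lambda^+_\fe
\]
is a nonnegative majorant of $\mathbf b$. Apply Lemma \ref{sieve}(i) to $\mathbf b^+W$, with the sets \eqref{events}, noting that $\mathbf b$ vanishes on every $F_p$. The moduli $\fp$, $\fe$ and $de$ are pairwise coprime. By Lemma \ref{TypeI}, we may take
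\[
X=c_0\cV\sum_{M_0<\Nm\fp\le M}\frac1{\Nm\fp}\sum_\fe\frac{\lambda^+_\fe}{\Nm\fe}\ll\frac{\eps\cV\log y}{\log N},
\]
with $\cR\ll N^{1/50+O(\kappa)}MT^{3/2}/N\ll N^{-1/10}$. Since $G=2\log\log y+O(1)$ and $F=\log\log y+O(1)$, we get
\begin{equation}\label{bupper}
{\sum}'\,\mathbf b(Z)W(Z)\ll\eps\Theta.
\end{equation}

For large $N$, the constants in \eqref{flower} and \eqref{bupper} do not depend on $\eps,\delta,\kappa$. So if $\eps$ is a sufficiently small absolute constant, then $\sum'\mathbf p(Z)W(Z)\gg\Theta\gg\lambda\cM/H$. As $a>b>0$, each Gaussian prime $Z/\iota$ counted here lies off the axes, and so has prime norm. The lemma follows because $W\le1/H$.
\end{proof}

\begin{lemma}\label{second}
We have
\[
\sum_{n\in I,\ \omega(n)\le k}r^*(n)(r^*(n)-1)\ll\lambda^2\cM.
\]
\end{lemma}

\begin{proof}
As in \cite{CP}, two distinct pairs counted by $r^*(n)$ can be written as $(su,tv)$ and $(sv,tu)$, with $s,t,u,v$ pairwise coprime. We have $s\ne t$ and $u\ne v$, and the ratios $s/t$ and $u/v$ lie between $(2N^\kappa)^{-1}$ and $2N^\kappa$. Both
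\[
s^2u^2+t^2v^2\qquad\text{and}\qquad s^2v^2+t^2u^2
\]
are $|\iota|^2$ times a prime. These conditions are preserved on exchanging $s$ with $t$, or $u$ with $v$, or $(s,t)$ with $(u,v)$. So we may suppose that $uv\le st$, $u<v$ and $t<s$. Then $uv\le\sqrt{2N}$ and $t>N^{1/5}$.

Fix $u,v$. Let $y^{s_0}=N^{0.0001}$, and let $\cQ$ consist of the primes in $(200,y]$ not dividing $uv(v^4-u^4)$. The omitted primes have reciprocal sum $O(\log L)$. We sift the pairs $(s,t)$, using Lemma \ref{lattice} with $x=N/uv$, $h=H/uv$ and $Y=N^{1/5}$. Let $E_p$ be the condition that $p$ divides exactly one of $s,t$, and $F_p$ the condition that $p$ divides one of the two forms. Then
\[
g(p)=2/p+O(p^{-2}),\qquad h(p)=2(1+\chi_4(p))/p+O(p^{-2}).
\]
Summed over $u,v$, the remainders are $O(N^{0.0005}(N^{109/164}+HN^{-1/5}))$. This is negligible, as $109/164<0.665$ and $H>N^{0.666}$. There are at most $k-\omega(uv)$ marks. With $\rho=\alpha/4$ and $f(n)=\rho^{\omega(n)}\fs(n)$, Lemma \ref{sieve}(i) bounds our sum by
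\begin{equation}\label{secondsum}
\ll\frac{H\rho^{-k}(\log N)^{2\rho-3}}{\sqrt L}\sum_{\substack{u<v\le N\\ \gcd(u,v)=1}}\frac{f(u)f(v)}{uv}\,\fs(v^4-u^4).
\end{equation}

Suppose that $U<v\le2U$. The prime factors of $v^4-u^4$ exceeding $\frac14\log U$ have bounded reciprocal sum, and the others have product at most $\sqrt U$. Hence
\[
\fs(v^4-u^4)\ll\sum_{\substack{d\mid v^4-u^4,\ d\le\sqrt U\\ d\text{ squarefree}}}\frac{6^{\omega(d)}}d.
\]
Given $u$ and $d$, the variable $v$ lies in at most $4^{\omega(d)}$ reduced classes modulo $d$. By Shiu's theorem \cite{Shiu}, the sum of $f(v)$ over one class is $O(U(\log2U)^{\rho-1}/\varphi(d))$. The resulting series in $d$ converges. Summing over dyadic $U$ and then over $u$, we find that the double sum in \eqref{secondsum} is $O((\log N)^{2\rho})$. So \eqref{secondsum} is
\[
\ll H\rho^{-k}(\log N)^{4\rho-3}/\sqrt L=\lambda^2\cM.\qedhere
\]
\end{proof}

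We can now finish the proof of Theorem \ref{Multi}. Let $\lambda(\alpha)=m$ and $\cM=\cM(\alpha)$. Put $\alpha'=\alpha+B/L$, where $B$ is a large constant. Then $\lambda(\alpha')=2^Bm$ and
\[
\lambda(\alpha')\cM(\alpha')\sim(2/\alpha)^Bm\cM.
\]
By Lemma \ref{uppermoments}, the sum of $r(n)$ over all $n\in I$ with $r(n)<m$ is $O(m\cM)$, independently of $B$. Since $\alpha<1.93$, Lemma \ref{first} at $\alpha'$ lets us fix $B$ so that
\[
\sum_{\substack{n\in I,\ \omega(n)\le\alpha'L\\ r(n)\ge m}}r^*(n)\ge m\cM.
\]
By Lemmas \ref{uppermoments} and \ref{second} at $\alpha'$, the corresponding sum of $r^*(n)^2$ is $O(m^2\cM)$. By Cauchy--Schwarz, there are $\gg\cM$ integers $n\in I$ with $r(n)\ge m$. This proves Theorem \ref{Multi}, and with it Theorem \ref{Lower}.

\section{A final comment}

Our value of $\delta$ is very small, and we have not computed it. We expect Theorems \ref{Upper} and \ref{Lower} to hold whenever $H$ is a fixed positive power of $N$. For an exponent below $1/2$, however, the lower bound would require primes in a set thinner than the values of $n^2+1$.

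We have also not proved an asymptotic formula, even for $H=N$. The main contribution comes from integers $n$ for which the expected value of $r(n)$ is bounded, and for these $r(n)$ should obey a Poisson law. To prove this by moments, one would need the asymptotic frequency with which several factorisations of one integer give primes simultaneously. Already for two factorisations we have only the sieve bound of Lemma \ref{second}.

\end{document}
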